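\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{An elementary route to decomposable approximations of nuclear $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirshberg, Kirchberg and White that a nuclear $C^*$-algebra has completely positive approximations whose returning maps are convex combinations of order zero maps. The proof works directly from the completely positive approximation property. It quotes neither Connes' theorem on injective von Neumann algebras nor the projectivity of cones.
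\end{abstract}
\maketitle

Decomposition rank \cite{KW} and nuclear dimension \cite{WZ2} count the order zero maps needed to assemble a completely positive approximation of a $C^*$-algebra. Hirshberg, Kirchberg and White proved that for every nuclear $C^*$-algebra one can use convex combinations of such maps, provided their number is not restricted \cite[Theorem 1.4]{HKW}. They deduced an embedding theorem for near inclusions. In this note we prove their approximation theorem, in full generality, by elementary means.

We abbreviate `completely positive' to CP. By \cite{CE,Ki}, a $C^*$-algebra $\A$ is nuclear exactly when $\mathrm{id}_\A$ is a point-norm limit of compositions of CP contractions
$$
\A\xrightarrow{\ \psi\ }A_0\xrightarrow{\ \varphi\ }\A
$$
with $A_0$ finite dimensional. This is the only property of nuclear algebras that we use. A CP map $\varphi$ has \emph{order zero} if $\varphi(x)\varphi(y)=0$ for all self-adjoint $x,y$ with $xy=0$. Theorem \ref{main} says that $\varphi$ above can be taken to be a convex combination of contractive order zero maps.

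The proof in \cite{HKW} finds finite dimensional subalgebras of $\A^{**}$, moves them into $\A$ as order zero maps, and takes convex combinations. For the first step it uses a reduction to the separable case, injectivity of $\A^{**}$, Connes' theorem that injectivity implies hyperfiniteness \cite{Co}, and local reflexivity. For the second it uses Loring's projectivity of cones \cite{Lo}. The later proofs in \cite{BCW,CS}, which also make $\psi$ approximately order zero, still rest on Connes' theorem and on projectivity. Quoting Connes' theorem keeps these arguments brief, but it carries their main difficulty (see Remark \ref{necessary}).

We keep the three steps and prove the first two from scratch. The finite part of $\A^{**}$ is treated by Popa's scheme \cite{Po1}: turn a F{\o}lner projection into a small matrix algebra, then apply a maximality argument. The use of excision in norm for this purpose comes from \cite{Po2,Br}; see also \cite[Section 11.4]{BO}. For a factor one excises the trace, which is impossible in norm when the center is nontrivial. Our simplification is to forget the trace at this point. The approximation property gives a single inequality $\tau(c)>0$, and \emph{any} excisable state $\lambda$ with $\lambda(c)>0$ will serve. Such a state comes straight from the spectral theorem. As a result we need no hypertraces, direct integrals or separability, and no distinction between types I and II. The second simplification is an explicit formula, \eqref{formula}, which replaces projectivity. Starting from a Kraus decomposition, and the treatment of the properly infinite part, are ideas of Haagerup \cite{Ha}.

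Besides the Hahn--Banach theorem and the Schwarz inequality for CP contractions, we use these textbook facts.
\begin{enumerate}
\item[(a)] Contractions in $\A^{**}$ are strong$^*$ limits of contractions in $\A$, and likewise for self-adjoint contractions. On bounded sets, products and the continuous functional calculus of self-adjoint elements are strong$^*$ continuous \cite[Chapter II]{Ta}.
\item[(b)] Every von Neumann algebra is a direct sum of algebras, each of which either has a faithful normal tracial state or contains an infinite sequence of isometries with orthogonal ranges \cite[Chapter V]{Ta}.
\item[(c)] Given a faithful normal tracial state $\tau$, the orthogonal projection for $\|x\|_2=\tau(x^*x)^{1/2}$ onto a unital finite dimensional $^*$-subalgebra is a CP contraction \cite[Lemma 1.5.11]{BO}. Bounded $\|\cdot\|_2$-convergent nets converge weak$^*$.
\end{enumerate}

Section \ref{sec1} contains three independent lemmas. Section \ref{sec2} combines them to find finite dimensional subalgebras of $\A^{**}$, and Section \ref{sec3} returns to $\A$.

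\section{Intertwining rows, F{\o}lner projections and excision}\label{sec1}

A \emph{row} over a $C^*$-algebra is a $1\times n$ matrix $a=(a_1,\dots,a_n)$ with entries in it. Elements of the algebra act on rows from the left, and scalar matrices $y\in M_n$ act from the right. We begin by expressing nuclearity in terms of rows.

\begin{Lemma}\label{rows}
Let $\A$ be nuclear. There is a net of pairs $(a,\psi)$, where $a$ is a row over $\A^{**}$ of some length $n$ with $aa^*=1$ and $\psi:\A\to M_n$ is a CP contraction, along which
$$
\|a\psi(x)a^*-x\|\to0\quad\text{and}\quad\|xa-a\psi(x)\|\to0,\qquad x=x^*\in\A.
$$
\end{Lemma}
\begin{proof}
Take a net of CP approximations $(A_0,\psi_0,\varphi)$. Since $A_0$ is the range of a conditional expectation on a matrix algebra, we may assume $A_0=M_m$. Write the positive matrix $[\varphi(e_{ij})]\in M_m(\A)$ as $cc^*$. The rows $c_k=(c_{1k},\dots,c_{mk})$ then satisfy $\varphi(y)=\sum_kc_kyc_k^*$. Put
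$$
a=\big(c_1,\dots,c_m,(1-\varphi(1))^{1/2}\big),\qquad \psi=\psi_0\oplus\dots\oplus\psi_0\oplus0 .
$$
Then $aa^*=1$, and $\Phi(x):=a\psi(x)a^*=\varphi(\psi_0(x))\to x$ for all $x\in\A$. For self-adjoint $x$ we have $\psi(x)^2\le\psi(x^2)$, and so
\begin{equation*}
(xa-a\psi(x))(xa-a\psi(x))^*\le x^2-x\Phi(x)-\Phi(x)x+\Phi(x^2)\to0.\qedhere
\end{equation*}
\end{proof}

On a Hilbert space, an approximate intertwiner with matrices produces an almost invariant finite dimensional subspace. The proof is Connes' device of integrating over spectral projections \cite{Co}. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\begin{Lemma}\label{folner}
Let $x_1,\dots,x_k$ be self-adjoint contractions on a Hilbert space $H$, let $y_1,\dots,y_k\in M_n$ be self-adjoint, and let $\eps>0$. Suppose that $T:\C^n\to H$ is linear and
$$
\sum_l\|x_lT-Ty_l\|_\HS^2<\frac{\eps^2}{k}\|T\|_\HS^2 .
$$
Then there is a projection $P$ onto a nonzero subspace of $T\C^n$ such that $\sum_l\|(1-P)x_lP\|_\HS^2<\eps\Tr P$.
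\end{Lemma}
\begin{proof}
Write $T=SU$ with $S=(TT^*)^{1/2}$ and $U$ a partial isometry. For $t>0$, let $P_t$ be the spectral projection of $S^2$ for $(t,\infty)$. Its range lies in $T\C^n$, and $\int_0^\infty\Tr P_t\,dt=\|T\|_\HS^2$.

Fix $l$, drop it from the notation, and put $G=(xT-Ty)U^*$. Since $x$ and $y$ are self-adjoint, $xS^2-S^2x=GS-SG^*$. In an orthonormal basis of eigenvectors of $S$, with eigenvalues $s_i$, this reads $(s_j^2-s_i^2)x_{ij}=G_{ij}s_j-s_i\overline{G_{ji}}$. As $|x_{ij}|=|x_{ji}|$, we get
\begin{align*}
\int_0^\infty\|(1-P_t)xP_t\|_\HS^2\,dt&=\frac12\sum_{i,j}|s_j^2-s_i^2|\,|x_{ij}|^2\le\sum_{i,j}|x_{ij}|s_j|G_{ij}|\\
&\le\|xS\|_\HS\|G\|_\HS\le\|T\|_\HS\|xT-Ty\|_\HS .
\end{align*}
By the hypothesis and the Cauchy--Schwarz inequality, the sum of these integrals over $l$ is less than $\eps\|T\|_\HS^2=\eps\int_0^\infty\Tr P_t\,dt$. So some $P_t$ satisfies the required strict inequality, and it is necessarily nonzero.
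\end{proof}

The third lemma supplies the state in whose GNS space we will apply Lemma \ref{folner}. It is an easy form of the excision theorem of Akemann, Anderson and Pedersen \cite{AAP}.

\begin{Lemma}\label{excision}
Let $c$ be a self-adjoint element of a von Neumann algebra $\M$ whose spectrum meets $(0,\infty)$. There are a state $\lambda$ on $\M$ with $\lambda(c)>0$ and a net of nonzero projections $e_\alpha\in\M$ such that
$$
\|e_\alpha xe_\alpha-\lambda(x)e_\alpha\|\to0,\qquad x\in\M.
$$
\end{Lemma}
\begin{proof}
Choose $\gamma>0$ so that the spectral projection $f$ of $c$ for $[\gamma,\infty)$ is nonzero. Given a nonzero projection $e$, a self-adjoint $x$ and $\eta>0$, a suitable spectral projection of $exe$ in $e\M e$ is a nonzero $e'\le e$ with $e'xe'$ within $\eta$ of $\C e'$ in norm. Subprojections of $e'$ inherit this property. Let $\alpha=(X,\eta)$, with $X$ a finite set of self-adjoint elements. Starting from $f$ and cutting down once for each element of $X$, we obtain a nonzero $e_\alpha\le f$ with $e_\alpha xe_\alpha$ within $\eta$ of $\C e_\alpha$ for all $x\in X$.

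Take a state $\lambda_\alpha$ with $\lambda_\alpha(e_\alpha)=1$. Then $\lambda_\alpha(c)\ge\gamma$, and $\|e_\alpha xe_\alpha-\lambda_\alpha(x)e_\alpha\|\le2\eta$ for $x\in X$. Now pass to a subnet along which $\lambda_\alpha$ converges weak$^*$, and let $\lambda$ be the limit.
\end{proof}

\section{Finite dimensional subalgebras of the bidual}\label{sec2}

Throughout this section $\A$ is nuclear and $\M$ is a direct summand of $\A^{**}$. We use the same letters for elements and rows over $\A^{**}$ and for their images over $\M$. Subalgebras are self-adjoint but need not contain $1$.

In the next two lemmas, $\M$ has a faithful normal tracial state $\tau$. Distances are measured in $\|\cdot\|_2$, and for a row we put $\|a\|_2^2=\tau(aa^*)=\sum_i\tau(a_i^*a_i)$. We first find one almost invariant matrix algebra in any prescribed corner.

\begin{Lemma}\label{local}
Let $q\in\M$ be a nonzero projection, let $x_1,\dots,x_k\in q\M q$ be self-adjoint contractions, and let $\eps>0$. There is a nonzero finite dimensional subalgebra $B\subseteq q\M q$ whose unit $p$ satisfies
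$$
\sum_l\dist(x_lp,B)^2<\eps\tau(p).
$$
\end{Lemma}
\begin{proof}
Put $\delta=\eps^2/k$. Given self-adjoint $x_l'\in\A$ and a pair $(a,\psi)$ from Lemma \ref{rows}, set $b=qa$, $y_l=\psi(x_l')$ and $d_l=x_lb-by_l$. Then $\|b\|_2^2=\tau(q)$, and
$$
\|d_l\|_2=\|q(x_la-ay_l)\|_2\le\|x_l-x_l'\|_2+\|x_l'a-a\psi(x_l')\|.
$$
Choosing first the $x_l'$ by (a), and then $(a,\psi)$, we arrange that $\sum_l\|d_l\|_2^2<\delta\|b\|_2^2$. This says that $\tau(c)>0$, where
$$
c=\delta\sum_ib_i^*b_i-\sum_{l,i}d_{l,i}^*d_{l,i}.
$$
Let $\lambda$ and $(e_\alpha)$ be given by Lemma \ref{excision} for this $c$.

Let $\M$ act on the GNS space $H$ of $\lambda$, with cyclic vector $\xi$. Define $T:\C^n\to H$ by sending the $i$th basis vector to $b_i\xi$. Then $x_lT-Ty_l$ sends it to $d_{l,i}\xi$, so the inequality $\lambda(c)>0$ is precisely the hypothesis of Lemma \ref{folner}. Let $P$ be the resulting projection and $m$ its rank. Choose $w_1,\dots,w_m\in\mathrm{span}\{b_i\}\subseteq q\M$ so that the vectors $w_j\xi$ form an orthonormal basis of $PH$. Let $z_l\in M_m$ be the matrix of $Px_lP$ in this basis, and consider the rows $w=(w_1,\dots,w_m)$ and $r_l=x_lw-wz_l$. As $r_{l,j}\xi=(1-P)x_lw_j\xi$, we have
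\begin{equation}\label{gram}
\lambda(w_i^*w_j)=\delta_{ij},\qquad\sum_{l,j}\lambda(r_{l,j}^*r_{l,j})<\eps m.
\end{equation}

Now put $e=e_\alpha$ and $u=we$, and take limits in $\alpha$. By \eqref{gram}, $\|u^*u-1_m\otimes e\|\to0$. So eventually $u^*u$ is invertible in $M_m(e\M e)$, and the row $v=u(u^*u)^{-1/2}$ satisfies
$$
v^*v=1_m\otimes e,\qquad\|v-u\|\to0.
$$
The entries of $u$ and $v$ lie in $q\M e$, so $\|v-u\|_2\le\|v-u\|(m\tau(e))^{1/2}$. Also $x_lu-uz_l=r_le$. Therefore
$$
\lim_\alpha\sum_l\frac{\|x_lv-vz_l\|_2^2}{\tau(e)}=\lim_\alpha\sum_{l,j}\frac{\tau(er_{l,j}^*r_{l,j}e)}{\tau(e)}=\sum_{l,j}\lambda(r_{l,j}^*r_{l,j})<\eps m.
$$
For large $\alpha$, take $B=vM_mv^*\subseteq q\M q$. This is a copy of $M_m$ with unit $p=vv^*$ of trace $m\tau(e)$, and $\|x_lp-vz_lv^*\|_2\le\|x_lv-vz_l\|_2$.
\end{proof}

The usual maximality argument, as in \cite{Po1}, now fills up the unit.

\begin{Lemma}\label{global}
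For self-adjoint contractions $x_1,\dots,x_k\in\M$ and $\eps>0$, there is a unital finite dimensional subalgebra $B\subseteq\M$ with $\sum_l\dist(x_l,B)^2<3\eps$.
\end{Lemma}
\begin{proof}
Consider families $\F$ of nonzero finite dimensional subalgebras with mutually orthogonal units. Write $B_\F$ for the linear span of $\F$, and $1-q_\F$ for the sum of the units. Call $\F$ \emph{admissible} if
$$
\sum_l\dist(x_l-q_\F x_lq_\F,B_\F)^2\le2\eps\,\tau(1-q_\F).
$$
The empty family is admissible. So is the union of a chain of admissible families, because the projections $q_\F$ converge in $\|\cdot\|_2$ along the chain. Let $\F$ be a maximal admissible family, and put $q=q_\F$.

Suppose that $q\ne0$. Lemma \ref{local}, applied to the elements $qx_lq$, gives $B\subseteq q\M q$ with unit $p$ and $b_l\in B$ with $\sum_l\|qx_lp-b_l\|_2^2<\eps\tau(p)$. Put $q'=q-p$. Then
\begin{equation}\label{increment}
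qx_lq-q'x_lq'-b_l=(qx_lp-b_l)+px_lq'.
\end{equation}
The two terms on the right are orthogonal, and $\|px_lq'\|_2=\|q'x_lp\|_2=\|q'(qx_lp-b_l)\|_2$. So the squared $2$-norms of the elements \eqref{increment} sum to at most $2\eps\tau(p)$. These elements lie in $q\M q$, which is orthogonal to $x_l-qx_lq$ and to $B_\F$. By Pythagoras' theorem $\F\cup\{B\}$ is admissible, contradicting maximality.

Thus $q=0$ and $\sum_l\dist(x_l,B_\F)^2\le2\eps$. The span of $1$ and a large enough finite subfamily of $\F$ is the required subalgebra.
\end{proof}

For a general summand $\M$, let $\Sh(\M)$ be the set of CP contractions $\A\to\M$ whose range is contained in a finite dimensional \emph{subalgebra}. It remains to treat the properly infinite summand, where there is room to dilate the maps of Lemma \ref{rows} (compare \cite[Section 2]{Ha}).

\begin{Lemma}\label{bidual}
The inclusion $\A\to\A^{**}$ is in the point-weak$^*$ closure of $\Sh(\A^{**})$.
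\end{Lemma}
\begin{proof}
Maps into finitely many orthogonal summands can be added. So it suffices to show, for each of the two kinds of summand $\M$ in (b), that the canonical map $\A\to\M$ is in the closure of $\Sh(\M)$. If $\M$ has a faithful normal tracial state, this follows from Lemma \ref{global} and (c).

Otherwise $\M$ contains isometries $s_1,s_2,\dots$ with orthogonal ranges. It is enough to approximate the map $a\psi(\cdot)a^*$ for a fixed pair $(a,\psi)$ from Lemma \ref{rows}. Let $n$ be the length of $a$, and let $t_k$ be the row $(s_{k+1},\dots,s_{k+n})$. Then $t_k^*t_k=1_n$, and the projections $p_k=1-t_kt_k^*$ converge strongly to $1$. The row
$$
b_k=p_ka+t_k(1_n-a^*p_ka)^{1/2}
$$
satisfies $b_k^*b_k=1_n$ and $p_kb_k=p_ka$. By the first identity, $b_kM_nb_k^*$ is a subalgebra and $b_k\psi(\cdot)b_k^*\in\Sh(\M)$. By the second, the bounded sequence $b_k\psi(x)b_k^*-a\psi(x)a^*$ vanishes on compression by $p_k$, so it tends to $0$ weak$^*$.
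\end{proof}

\section{Order zero approximations}\label{sec3}

We next move a finite dimensional subalgebra of $\A^{**}$ into $\A$. This is the case of \cite[Lemma 1.1]{HKW} that we need. It is derived there from projectivity, whereas here we write the maps down.

\begin{Lemma}\label{orderzero}
Let $\A$ be a $C^*$-algebra and $B\subseteq\A^{**}$ a finite dimensional subalgebra. There is a net of CP contractive order zero maps $\varphi_\alpha:B\to\A$ with $\varphi_\alpha(x)\to x$ weak$^*$ for all $x\in B$.
\end{Lemma}
\begin{proof}
Choose matrix units for each block of $B$. Let $h\in B$ be a self-adjoint contraction which is a combination of all the diagonal matrix units with distinct nonzero coefficients. Let $s\in B$ be the direct sum of the cyclic shifts of the blocks. To each diagonal matrix unit attach a continuous function $f:\mathbb R\to[0,1]$ with $f(0)=0$ such that $f(h)$ is that matrix unit, and choose all these functions with disjoint supports. By (a), there are contractions $h_\alpha=h_\alpha^*$ and $s_\alpha$ in $\A$ converging strong$^*$ to $h$ and $s$.

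Consider one block, with matrix units $(e_{ij})_{i,j=1}^n$ and functions $f_1,\dots,f_n$. Suppressing $\alpha$ on the left, define contractions in $\A$ by
\begin{equation}\label{formula}
c_i=s_\alpha f_i(h_\alpha),\qquad v_i=|c_n\cdots c_i|\,c_{i-1}\cdots c_1\qquad(1\le i\le n).
\end{equation}
These have three properties.
\begin{itemize}
\item $v_i^*v_i=|c_n\cdots c_1|^2$ does not depend on $i$.
\item $v_i^*v_j=0$ for $i\ne j$, and likewise for two elements from different blocks. Indeed $|c_n\cdots c_i|^2\in f_i(h_\alpha)\A f_i(h_\alpha)$, so all the moduli in \eqref{formula} are mutually orthogonal.
\item $v_i\to|e_{1i}|e_{i1}=e_{i1}$ strong$^*$, by (a), since $c_i\to e_{i+1,i}$ with indices modulo $n$.
\end{itemize}
Let $v$ be the row formed by the $v_i$ from all the blocks, and regard $B$ as an algebra of block diagonal scalar matrices. By the first two properties, $v^*v$ is a diagonal contraction which is constant along each block, so it commutes with these matrices. Thus $\varphi_\alpha(x)=vxv^*$ is a CP contraction into $\A$, and it has order zero because $\varphi_\alpha(x)\varphi_\alpha(y)=v(v^*v)xyv^*$. By the third property, $\varphi_\alpha(e_{ij})=v_iv_j^*\to e_{ij}$.
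\end{proof}

The theorem follows by the same convexity argument as in \cite{HKW}.

\begin{Thm}[Hirshberg--Kirchberg--White]\label{main}
Let $\A$ be a nuclear $C^*$-algebra, $F\subseteq\A$ a finite set and $\eps>0$. There are a finite dimensional $C^*$-algebra $A_0$ and CP contractions $\psi:\A\to A_0$ and $\varphi:A_0\to\A$ such that $\|\varphi(\psi(x))-x\|<\eps$ for $x\in F$, and $\varphi$ is a convex combination of finitely many contractive order zero maps.
\end{Thm}
\begin{proof}
Let $K$ be the set of compositions $\A\to B\to\A$ of CP contractions in which $B$ is finite dimensional and the second map has order zero. By Lemma \ref{orderzero}, the point-weak$^*$ closure of $K$ among maps $\A\to\A^{**}$ contains $\Sh(\A^{**})$. By Lemma \ref{bidual}, it therefore contains the inclusion. So the tuple $(x)_{x\in F}$ is in the weak closure of $\{(\Phi(x))_{x\in F}:\Phi\in K\}$ in the Banach space $\A^F$.

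By the Hahn--Banach theorem, some convex combination $\sum_it_i\,\varphi_i\circ\psi_i$ of members $\A\xrightarrow{\psi_i}B_i\xrightarrow{\varphi_i}\A$ of $K$ is within $\eps$ of the identity on $F$. Take $A_0=\bigoplus_iB_i$, $\psi=\bigoplus_i\psi_i$ and $\varphi=\sum_it_i\,\varphi_i\circ\pi_i$, where $\pi_i:A_0\to B_i$ is the coordinate map. Each $\varphi_i\circ\pi_i$ is a contractive order zero map.
\end{proof}

We close by explaining why any proof has to establish, or quote, something like Lemma \ref{global}.

\begin{Rmk}\label{necessary}
The conclusion of Theorem \ref{main} implies that, for every tracial state $\tau$ on $\A$, finite subsets of $\pi_\tau(\A)''$ can be approximated in $\|\cdot\|_2$ from finite dimensional subalgebras.
\end{Rmk}
\begin{proof}
It is enough to treat a finite set $X$ of self-adjoint elements of $\A$. Let $\Phi=\sum_it_i\,\varphi_i\circ\psi$ approximate the identity on $X$ and on the squares of its elements, with each $\varphi_i$ a contractive order zero map. The Schwarz inequality gives
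$$
\sum_it_i\sum_{x\in X}\|\varphi_i(\psi(x))-x\|_2^2\le\sum_{x\in X}\tau\big(\Phi(x^2)-2x\Phi(x)+x^2\big).
$$
The right side can be made arbitrarily small, so a single $\varphi_i\circ\psi$ approximates the identity on $X$ in $\|\cdot\|_2$. By the structure theorem for order zero maps \cite{WZ1}, $\pi_\tau\circ\varphi_i=h\theta(\cdot)$, where $\theta:A_0\to\pi_\tau(\A)''$ is a $^*$-homomorphism and $h\in\pi_\tau(\A)''$ is positive and commutes with its range. A step function of $h$ close to $h$ generates, together with $\theta(A_0)$, the required subalgebra.
\end{proof}

\end{document}
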